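# Ricci flow under small total curvature, without a bound on the Sobolev constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Chen proved that the Ricci flow of an asymptotically flat manifold converges to Euclidean space if $\|\mathrm{Rm}\|_{L^{n/2}}$ is small compared with the inverse of the Sobolev constant. We show that in every dimension $n\ge3$ a threshold depending only on $n$ suffices. This follows from a new inequality on complete noncompact manifolds: when the total curvature is small, the global Sobolev constant is controlled by the Sobolev constant at infinity. We also show that small total curvature excludes closed minimal hypersurfaces in asymptotically flat manifolds. These results answer the two questions that end Chen's paper.

## 1. Introduction

Throughout, $(M^n,g)$ is a smooth, connected, complete, noncompact manifold without boundary, and
$$n\ge3,\qquad q=\frac n2,\qquad 2^*=\frac{2n}{n-2}.$$
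For open $\Omega\subset M$ put
$$S(\Omega)=\inf_{0\ne u\in C_c^\infty(\Omega)}\frac{\|\nabla u\|_2^2}{\|u\|_{2^*}^2},\qquad S=S(M),\qquad S_\infty=\sup_{K\text{ compact}}S(M\setminus K).$$
Thus $1/S$ is the Sobolev constant $C_g$ of [Ch], and $S\le S_\infty\le S(\mathbb R^n)$.

We call $M$ *asymptotically flat of order $\tau>0$* if the complement of a compact set is diffeomorphic to the exterior of a ball in $\mathbb R^n$, with $\partial^k(g_{ij}-\delta_{ij})=O(|x|^{-\tau-k})$ for all $k$. Then $S_\infty=S(\mathbb R^n)$, whereas $S$ can be arbitrarily small.

### Previously known results

**Theorem A** (Chen [Ch]). *There is $\delta(n)>0$ such that, if $M$ is asymptotically flat of order $\tau$ and $\|\mathrm{Rm}\|_q<\delta(n)S$, then the Ricci flow from $g$ exists for all time and converges to flat $\mathbb R^n$ in the weighted space $C^\infty_{-\tau'}$ for every $\tau'\in(0,\min(\tau,n-2))$. In particular, $M$ is diffeomorphic to $\mathbb R^n$.*

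**Theorem B** (Chau–Martens [CM1, CM2]; the diffeomorphism uses Huang–Peng [HP]). *There is $\delta(n)>0$ such that, if $M$ has bounded curvature, $S>0$ and $\|\mathrm{Rm}\|_q\le\delta(n)S$, then the Ricci flow from $g$ exists for all time. The quantity $t\sup_M|\mathrm{Rm}_{g(t)}|$ is at most $C(n)$ and tends to $0$ as $t\to\infty$, and $M$ is diffeomorphic to $\mathbb R^n$.*

Other versions use Ricci lower bounds, volume growth bounds, or a Morrey condition [CCL, CHL, Ma, LL, CM2]. In all of them the curvature threshold depends on the global Sobolev constant. For exponents $p>n/2$, integral volume comparison [PW] can propagate noncollapsing, as in [DS]. That tool is unavailable at the scale-invariant exponent.

Chen removed the dependence on $S$ for conformally flat metrics on $\mathbb R^n$. At the end of [Ch] he asked what happens in general, and whether small total curvature is related to the existence of closed minimal hypersurfaces. He excluded minimal hyperspheres in the rotationally symmetric case.

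### New results

**Theorem 1.** *Every complete noncompact manifold of dimension $n\ge3$ satisfies*
$$S_\infty\le C(n)\big(S+\|\mathrm{Rm}\|_{L^{n/2}}\big).$$
*For $n=3,4$, $\mathrm{Rm}$ may be replaced by $\mathrm{Ric}$.*

**Theorem 2.** *For each $n\ge3$ there is $\varepsilon(n)>0$ with the following property. Let $M^n$ be asymptotically flat of order $\tau>0$, and suppose that*
$$\int_M|\mathrm{Rm}|^{n/2}\,dV\le\varepsilon(n).$$
*Then:*

1. *The Sobolev constant satisfies $C_g\le C(n)$.*
2. *The Ricci flow from $g$ exists for all time and converges to flat $\mathbb R^n$ in $C^\infty_{-\tau'}$ for every $\tau'\in(0,\min(\tau,n-2))$. In particular, $M$ is diffeomorphic to $\mathbb R^n$.*
3. *$(M,g)$ contains no closed embedded minimal hypersurface.*

**Theorem 3.** *Theorem B remains true, with a different $\delta(n)$, when $S$ is replaced by $S_\infty$ in both hypotheses.*

The flow statements follow by combining Theorem 1 with Theorems A and B. The new point is that noncollapsing of the interior, previously a hypothesis, follows from the curvature bound. The constants are not sharp, and we do not know whether $\mathrm{Ric}$ suffices in Theorem 1 for $n\ge5$. Its negative part does not suffice (Section 8).

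### Method

From a Sobolev extremal we construct a function $h$ and a tensor $B$ that vanishes when $h=\log r$ on a cone. Such tensors go back to Obata [Ob]. The Bochner identity for $B$ underlies the monotonicity formulas of [Co, CoM, AFM]. It is enough in dimension four. In dimension three we combine it with Gauss–Bonnet on level sets, an idea used in [St, MW, AMO].

For $n\ge5$, the curvature error in the Bochner identity can accumulate along long, nearly conical regions, and $\|\mathrm{Rm}\|_{n/2}$ does not control it. We use the observation that the Bochner vector field is the beginning of the expansion of Chern's transgression form [Che]. A longer truncation of this expansion is conserved up to errors of exactly the order $n/2$. We use that truncation where $B$ is small and the Bochner field elsewhere.

Constants $c,C$, and those in $O(\cdot)$, depend only on $n$ unless a subscript indicates otherwise. The symbol $\eta$ denotes a small constant used in Young's inequality.

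## 2. Two standard tools

Let $\zeta=\zeta_R$ be compactly supported Lipschitz cutoffs with $0\le\zeta_R\uparrow1$ and $|\nabla\zeta_R|\le1/R$.

**Lemma 2.1** (cf. [Ga]). *Let $X\in L^1$ be a locally Lipschitz vector field. If $\operatorname{div}X$ is bounded on one side by an integrable function, then $\operatorname{div}X\in L^1$ and $\int\operatorname{div}X=0$.*

*Proof.* We have $\int\zeta_R\operatorname{div}X\to0$. Apply monotone convergence. ∎

For a tensor $T_{ia}$, where $a$ is a possibly empty multi-index, write $(dT)_{kia}=\nabla_kT_{ia}-\nabla_iT_{ka}$ and $(\operatorname{div}T)_a=\nabla_iT_{ia}$.

**Lemma 2.2.** *Suppose $T$ is locally Lipschitz and $|dT|+|\operatorname{div}T|\le F$. For every compactly supported Lipschitz $f\ge0$,*
$$\int\Big(f|\nabla T|^2+|T|\langle\nabla f,\nabla|T|\rangle\Big)\le C\int\Big(fF^2+f|\mathrm{Rm}||T|^2+|\nabla f|F|T|\Big).$$
*For a $1$-form, $\mathrm{Rm}$ may be replaced by $\mathrm{Ric}$.*

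*Proof.* For smooth $T$, the field $V_k=T_{ia}\nabla_iT_{ka}-T_{ka}\nabla_iT_{ia}$ satisfies
$$V=|T|\nabla|T|+O(F|T|),$$
$$\operatorname{div}V=|\nabla T|^2-\tfrac12|dT|^2-|\operatorname{div}T|^2+T_{ia}[\nabla_k,\nabla_i]T_{ka}.$$
Integrate against $f$. The resulting identity contains only first derivatives of $T$, so it extends by approximation. ∎

## 3. The extremal function

Put $\mathcal K=|\mathrm{Ric}|$ for $n=3,4$ and $\mathcal K=|\mathrm{Rm}|$ for $n\ge5$. To prove Theorem 1, we may assume throughout Sections 3–7 that
$$\mathcal K\in L^q,\qquad S<S_\infty/2.$$
Fix a compact set $K$ with $S(M\setminus K)\ge S_\infty/2$.

**Lemma 3.1.** *We have $S>0$. There is a smooth function $w>0$, tending to zero at infinity, with*
$$-\Delta w=Sw^{2^*-1},\qquad\int w^{2^*}=1.$$
*Moreover $\nabla w\in L^p$ for $2\le p<\infty$, and $\nabla^2w\in L^p$ for $2\le p\le\max(2,q)$.*

*Proof.* Cover $K$ by finitely many small balls $U_i$ with $S(U_i)\ge S(\mathbb R^n)/2\ge S_\infty/2$. A partition $\sum\chi_i^2=1$ subordinate to these balls and $M\setminus K$ gives
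$$\tfrac12S_\infty\|u\|_{2^*}^2\le\|\nabla u\|_2^2+C_M\int_{K'}u^2\tag{3.1}$$
for some compact $K'$.

If $S=0$, a normalized minimizing sequence subconverges locally to a constant. This constant is nonzero by (3.1), so $M$ has finite volume by Fatou's lemma. But the Sobolev inequality outside $K$ bounds the volumes of distant unit balls from below. Hence $S>0$ (cf. [Ca, Proposition 2.5]).

Let $u_k\ge0$ be a normalized minimizing sequence. We may assume that it converges to some $w$ weakly in the homogeneous Sobolev space, in $L^2_{\rm loc}$, and almost everywhere. Put $\alpha=\int w^{2^*}$. The Brezis–Lieb lemma [BL] and (3.1), applied to $u_k-w$, give
$$S\ge S\alpha^{2/2^*}+\tfrac12S_\infty(1-\alpha)^{2/2^*}.$$
Thus $\alpha=1$ and $w$ is a minimizer. It is smooth and positive by standard elliptic theory.

The potential $Sw^{4/(n-2)}$ has small $L^q$ norm outside a large compact set. The Brezis–Kato argument [BK] and Moser iteration use only the Sobolev inequality and Lipschitz cutoffs. They give $w(x)\le C_M\|w\|_{L^{2^*}(B(x,1))}\to0$ as $x\to\infty$.

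For the derivative bounds, suppose that $T,F\in L^p$ in Lemma 2.2, with $p\ge2$, and that $T$ is a $1$-form if $n\le4$. Taking $f=\zeta^2(|T|^2+\delta)^{(p-2)/2}$ and letting $\delta\to0$ gives
$$\int\zeta^2|T|^{p-2}|\nabla T|^2\le C_p\int(\zeta^2\mathcal K+|\nabla\zeta|^2)|T|^p+C_p\int|T|^{p-2}F^2.$$
Outside a large compact set, the curvature term is absorbed by the Sobolev inequality for $\zeta|T|^{p/2}$. Therefore $|T|^{p-2}|\nabla T|^2\in L^1$ and $T\in L^{pn/(n-2)}$.

Iterating with $T=dw$ and $F=|\Delta w|$ gives $\nabla w\in L^p$ for all $2\le p<\infty$, and $\nabla^2w\in L^2$. If $n\ge5$, iterate next with $T=\nabla^2w$ and $F=C(|\mathrm{Rm}|+Sw^{4/(n-2)})|\nabla w|$. This $F$ lies in $L^p$ for $2\le p<q$, so the iteration reaches an exponent at least $q$. ∎

**Lemma 3.2.** *For all sufficiently small $a>0$,*
$$\int_{\{a<w<2a\}}|\nabla w|^n\ge c\,a^nS_\infty^q.$$

*Proof.* Testing the equation with $\min(w,a)$ gives
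$$I(a):=\int_{\{w<a\}}|\nabla w|^2=S\int\min(w,a)\,w^{2^*-1}.$$
So $I$ is concave and $I(0+)=0$. Split the last integral for $I(2a)$ at $w=2a$, and apply the Sobolev inequality to $\min(w,2a)$. This gives
$$I(2a)\le S\big(I(2a)/S\big)^{n/(n-2)}+2\big(I(2a)-I(a)\big).$$
Hence $I(3a)\le\frac32I(2a)\le6(I(2a)-I(a))$ for small $a$.

For small $a$, the function $u=\min(w,a,(3a-w)_+)$ vanishes near $K$. It equals $a$ on $\Omega_a=\{a<w<2a\}$, which has finite positive volume. Therefore
$$\tfrac12S_\infty a^2|\Omega_a|^{1-2/n}\le I(3a)\le6\int_{\Omega_a}|\nabla w|^2\le6\Big(\int_{\Omega_a}|\nabla w|^n\Big)^{2/n}|\Omega_a|^{1-2/n}.\qquad∎$$

### Notation

Fix such an $a$ and define
$$h=-\frac{\log(1+w/a)}{n-2},\qquad\xi=\nabla h,\qquad\lambda=|\xi|,\qquad\nu=\xi/\lambda,\qquad P=g-\nu\otimes\nu,$$
$$B=\nabla^2h+2\,dh\otimes dh-\lambda^2g,\qquad b=|B|,\qquad W=\operatorname{tr}B,$$
$$\rho=\mathcal K+Sw^{4/(n-2)},\qquad\mathcal R=\int\rho^q\le\big(\|\mathcal K\|_q+S\big)^q.$$
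The function $h$ is bounded and negative, and it tends to $0$ at infinity. The equation for $w$ gives
$$W=\frac{Sw^{2^*-1}}{(n-2)(a+w)},\qquad0<W\le\rho,\qquad|\nabla W|\le C\lambda\rho.\tag{3.2}$$
In particular, $b$ is smooth and positive. The set $\{\lambda=0\}$ has measure zero, since $\Delta w<0$. Formulas involving $\nu$ are understood off this set. By Lemma 3.1,
$$\lambda\in L^p\quad(2\le p<\infty),\qquad b\in L^{\max(2,q)}.\tag{3.3}$$

Theorem 1 reduces to the following estimate.

**Proposition 3.3.** *If $n\ge4$, then $\int b^q\le C\mathcal R$. If $n=3$, then either $\mathcal R\ge c$ or $\int\lambda^3\le C\mathcal R$.*

## 4. Identities, and dimensions three and four

The following identities hold for any function $h$ and any metric. The definition of $B$ gives
$$\nabla\lambda=-\lambda^2\nu+B\nu,\qquad\nabla_i\nu_j=\lambda P_{ij}+\lambda^{-1}B_{ik}P_{kj},\tag{4.1}$$
$$\nabla_kB_{ij}-\nabla_iB_{kj}=[\nabla_k,\nabla_i]\xi_j+2\big(\xi_iB_{kj}-\xi_kB_{ij}+(B\xi)_ig_{kj}-(B\xi)_kg_{ij}\big).\tag{4.2}$$
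Tracing (4.2) gives $\operatorname{div}B=\nabla W+\mathrm{Ric}(\xi)+2W\xi+2(n-2)B\xi$. Also $\Delta h=W+(n-2)\lambda^2$. Writing $B_{\nu\nu}=B(\nu,\nu)$, we obtain
$$\operatorname{div}(\lambda^{n-2}\xi)=\lambda^{n-2}\big(W+(n-2)B_{\nu\nu}\big),\tag{4.3}$$
$$\operatorname{div}(B\xi)=b^2+\langle\nabla W,\xi\rangle+\mathrm{Ric}(\xi,\xi)+3\lambda^2W+2(n-3)\lambda^2B_{\nu\nu}.\tag{4.4}$$
Define
$$J=\lambda^{n-4}\big((\lambda^2+W)\xi-B\xi\big).$$
In its divergence the terms linear in $B$ cancel, leaving
$$\operatorname{div}J=\lambda^{n-4}\Big(W^2-b^2+(n-4)\big(WB_{\nu\nu}-|B\nu|^2\big)-\mathrm{Ric}(\xi,\xi)\Big).\tag{4.5}$$

### Proof of Theorem 1 from Proposition 3.3

Let $n\ge4$. Apply Lemma 2.1 to $e^h\lambda^{n-2}\xi$. By (4.3), $\int e^h\lambda^n\le C\int e^h\lambda^{n-2}b$. Hölder's inequality, the bound $e^h\le1$, and Lemma 3.2 now give
$$cS_\infty^q\le\int e^h\lambda^n\le C\int b^q\le C\mathcal R.$$
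For $n=3$, either alternative gives $S_\infty^q\le C\mathcal R$. In the first case use $S_\infty\le S(\mathbb R^3)$, and in the second use Lemma 3.2. ∎

### Proof of Proposition 3.3 for $n=4$

The Einstein tensor $G=\mathrm{Ric}-\frac12\mathrm{Scal}\,g$ is divergence free. In dimension four, $|G|=|\mathrm{Ric}|$ and
$$\operatorname{div}(G\xi)=\langle G,B\rangle-2\,\mathrm{Ric}(\xi,\xi).$$
Thus
$$\operatorname{div}\big(J-\tfrac12G\xi\big)=W^2-b^2-\tfrac12\langle G,B\rangle.$$
This is essentially the conformal invariance of the total $\sigma_2$-curvature. The field and its divergence are integrable by (3.3). Lemma 2.1 gives $\int b^2\le2\int W^2+\frac14\int|\mathrm{Ric}|^2$. ∎

### Proof of Proposition 3.3 for $n=3$

For regular values $s$, the level set $\Sigma_s=\{h=s\}$ is a closed surface. It is empty for $s$ outside a bounded interval. Put
$$U=\int_{\Sigma_s}\lambda^2,\qquad F=\int_{\Sigma_s}(\lambda^2-B_{\nu\nu}),\qquad D=\int_{\Sigma_s}\frac{|PB|^2}{\lambda^2},$$
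$$r=\int_{\Sigma_s}\rho,\qquad k=\int_{\Sigma_s}\frac{\rho^{3/2}}{\lambda}.$$
Then $r\le U^{1/3}k^{2/3}$. By the coarea formula, $U,F,r,k\in L^1(\mathbb R)$, with $\int U=\int\lambda^3$ and $\int k=\mathcal R$.

Let $\lambda_\delta=(\lambda^2+\delta^2)^{1/2}$ and $X_\delta=\lambda\xi-B\xi/\lambda_\delta\in L^1$. Since $|PB|^2=b^2-|B\nu|^2$, equations (3.2), (4.3) and (4.4) give
$$\operatorname{div}X_\delta\le-\frac{|PB|^2}{\lambda_\delta}+C\lambda\rho+\lambda b\Big(1-\frac{\lambda^3}{\lambda_\delta^3}\Big).$$
Apply Lemma 2.1 to $\psi(h)X_\delta$, where $0\le\psi\in C_c^\infty(\mathbb R)$, and let $\delta\to0$. We find that $D\in L^1$ and
$$F'\le-D+Cr\tag{4.6}$$
as distributions on $\mathbb R$. So $F$ is a compactly supported BV function, and the singular part of $F'$ is nonpositive.

The second fundamental form of $\Sigma_s$ is the restriction of $\lambda g+B/\lambda$. The Gauss equation and Gauss–Bonnet give
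$$|F-2\pi\chi(\Sigma_s)|\le C(D+r).$$
Since $|B_{\nu\nu}|\le W+\sqrt2|PB|$, we also have $|F-U|\le C(r+\sqrt{UD})$.

If $|F|\le3$, integrality of $\chi$ implies $|F|\le|F-2\pi\chi|$. Young's inequality then gives
$$U\le C(D+k),\qquad-D+Cr\le-\tfrac12D+Ck\qquad\text{where }|F|\le3.\tag{4.7}$$

Choose a smooth function $\beta$ with $0\le\beta'\le1$, equal to the identity on $[-2,2]$, and with $\beta'=0$ outside $[-3,3]$. By (4.6), (4.7) and the BV chain rule, $(\beta\circ F)'\le Ck$. Since $\beta\circ F$ has compact support, $|\beta\circ F|\le C\mathcal R$.

If $C\mathcal R<2$, then $|F|<2$ almost everywhere. Integrating (4.6) and using (4.7) gives $\int D\le C\mathcal R$, and then $\int U\le C\mathcal R$. ∎

## 5. An estimate for $B$ when $n\ge5$

In Sections 5–7 we assume $n\ge5$. Put
$$t=b/\lambda^2\in(0,\infty].$$
For $0<\varepsilon<\frac12$ and $0<t\le1$, define
$$\gamma(t)=t^{3/2}\min(1,t/\varepsilon)^{q-3/2}.$$
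Then $t^q\le\gamma(t)\le C_\varepsilon t^q$. Set
$$N=\int_{\{t<1\}}\gamma(t)\big(\lambda^n+\lambda^{n-2}|\nabla\log t|^2\big)+\int_{\{t\ge1\}}b^q,$$
so that $\int b^q\le N$.

**Proposition 5.1.** *There are $t_0\in(0,1)$ and $C$, depending only on $n$ and not on $\varepsilon$, such that*
$$N\le C\mu+C_\varepsilon\mathcal R,\qquad\text{where }\mu=\int_{\{t>t_0\}}\lambda^n<\infty.$$

*Proof.*

**Step 1: a conformal change.** Let $\bar g=e^{-4h}g$, which is uniformly equivalent to $g$. The change of connection cancels the last term of (4.2):
$$\bar\nabla_kB_{ij}-\bar\nabla_iB_{kj}=[\nabla_k,\nabla_i]\xi_j.$$
The curvature tensor of $\bar g$ is $e^{-4h}(\mathrm{Rm}+2B\wedge g)$, where $\wedge$ is the Kulkarni–Nomizu product.

For the rest of this proof, all norms, gradients and volumes refer to $\bar g$. This includes those defining $\xi,\lambda,\nu$ and $b$. The covariant tensor $B$ is unchanged, and $\rho,W$ are multiplied by $e^{4h}$. This leaves $t,N,\mu$ and $\mathcal R$ unchanged. Using (3.2), we now have
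$$|dB|+|\operatorname{div}B|\le C\lambda\rho,\qquad|\mathrm{Rm}|\le C(b+\rho),\tag{5.1}$$
$$\nabla^2h=B+2\,dh\otimes dh-\lambda^2\bar g,\qquad\nabla\lambda=\lambda^2\nu+B\nu.\tag{5.2}$$
It follows from (5.2) that (4.3) still holds.

**Step 2: a pointwise inequality.** Define
$$(\Phi,\Gamma)=\begin{cases}\big(\lambda^n\gamma,\ \lambda^{n-2}\gamma|\nabla\log t|^2\big),&t<1,\\ \big(b^q,\ b^{q-3}|\nabla B|^2\big),&t\ge1,\end{cases}\qquad f=\frac{\Phi}{b^2\max(\lambda^2,b)}.$$
Then $f$ is locally Lipschitz, $\Phi\le C_\varepsilon b^q$ is integrable, and $N\le\int(\Phi+\Gamma)$.

On $\{t<1\}$, write
$$x=\nabla\log t,\qquad y=\nabla\log\lambda=\xi+O(\lambda t),\qquad\kappa=t\gamma'/\gamma\in\{\tfrac32,q\}.$$
Since $\nabla\log b=x+2y$ and $\nabla\log(fb)=(\kappa-1)x+(n-4)y$, Kato's inequality gives
$$f|\nabla B|^2+b\langle\nabla f,\nabla b\rangle\ge\lambda^{n-2}\gamma\Big((\kappa-1)|x|^2+(2\kappa+n-6)\langle x,y\rangle+2(n-4)|y|^2\Big).$$
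On $\{t\ge1\}$ we have $f=b^{q-3}$ with $q-3\ge-\frac12$, so the left side is at least $\Gamma/2$. Put
$$\Psi=\int_0^{\min(t,1)}(2\kappa(s)+n-6)\,\gamma(s)\,\frac{ds}{s}\le C\gamma(\min(t,1)).$$
Because $n\ge5$, we conclude that almost everywhere
$$f|\nabla B|^2+b\langle\nabla f,\nabla b\rangle\ge\tfrac14\Gamma+\Phi+\lambda^{n-2}\langle\nabla\Psi,\xi\rangle-C\Phi\min(t,1).\tag{5.3}$$

The definitions also give
$$f|\nabla b|^2+b^2|\nabla f|^2/f\le C(\Gamma+\Phi),\qquad f\lambda^2\le\Phi/b^2,\qquad fb^3=\Phi\min(t,1).$$
Consequently
$$\begin{aligned}&f\lambda^2\rho^2+f(b+\rho)b^2+\big(b|\nabla f|+f|\nabla b|\big)\lambda\rho\\&\qquad\le\eta(\Gamma+\Phi)+C_\eta\Phi\big(\min(t,1)+\rho^2/b^2\big).\end{aligned}\tag{5.4}$$

**Step 3: integration.** Apply Lemma 2.2 to $B$, using (5.1), with weight $f\chi$, where $\chi=\zeta_R^2\min(1,b/\delta)$. Differentiating $\min(1,b/\delta)$ contributes a nonnegative term on the left and a term covered by (5.4) on the right. The terms containing $\nabla\zeta$ are handled by Young's inequality and the bound $\min(1,b/\delta)fb^2\le\Phi/\delta$. Thus (5.3) and (5.4) give
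$$\int\chi\Big(\tfrac18(\Gamma+\Phi)+\lambda^{n-2}\langle\nabla\Psi,\xi\rangle\Big)\le C\int\Phi\Big(\min(t,1)+\frac{\rho^2}{b^2}+\frac1{R^2\delta}\Big).$$
The right side is finite, because $\Phi\rho^2/b^2\le\eta\Phi+C_{\varepsilon,\eta}\rho^q$. Also $|\lambda^{n-2}\langle\nabla\Psi,\xi\rangle|\le C\sqrt{\Gamma\Phi}$. By Fatou's lemma we may let $R\to\infty$ and then $\delta\to0$. In particular, $\Gamma\in L^1$.

By Lemma 2.1 and (4.3),
$$\Big|\int\lambda^{n-2}\langle\nabla\Psi,\xi\rangle\Big|\le C\int\Psi\lambda^{n-2}b\le C\int\Phi\min(t,1).$$
Therefore
$$\int(\Gamma+\Phi)\le C\int\Phi\min(t,1)+C_\varepsilon\mathcal R.\tag{5.5}$$

**Step 4: large $t$.** Let $\theta=\min(1,(t-1)_+)$. On $\{1<t<2\}$ we have $|\nabla\theta|\le C(\lambda+|\nabla B|/b)$. Apply Lemma 2.1 to the integrable field $\theta b^{q-2}B\xi$. Since $\langle B,\nabla^2h\rangle=b^2+O(\lambda^2b)$, we get
$$\int_{\{t\ge1\}}b^q\le C\int_{\{t\ge1\}}\big(\lambda^2b^{q-1}+\lambda b^{q-2}|\nabla B|\big).$$
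Two applications of Young's inequality yield
$$\int_{\{t\ge1\}}b^q\le\eta\int\Gamma+C_\eta\int_{\{t\ge1\}}\lambda^n.$$
Since $\Phi\le\lambda^n$ on $\{t<1\}$, it follows that
$$\int\Phi\min(t,1)\le t_0\int\Phi+\eta\int\Gamma+C_\eta\mu.$$
Choose $t_0$ and $\eta$ small, depending only on $n$, and absorb in (5.5). ∎

We now return to the metric $g$.

## 6. A regularization of $\nu$

In odd dimensions we need a substitute for $\nu$ with an $L^n$ estimate on its derivative.

**Lemma 6.1.** *There is a $C^2$ vector field $Y\in L^n$ with $|Y|\le2$ such that $Z=Y-\nu$ and $E=\nabla Y-\lambda P$ satisfy*
$$\int\big(|E|+\lambda|Z|\big)^n\le C\int(b^q+\rho^q).$$

*Proof.* The tensor $\lambda P$ is locally Lipschitz. By (4.1),
$$\nabla_k(\lambda P_{ij})=-\lambda^2(\nu_kP_{ij}+\nu_iP_{kj}+P_{ki}\nu_j)+O(b).$$
Hence $d(\lambda P)=O(b)$ and $\operatorname{div}(\lambda P)=-(n-1)\lambda^2\nu+O(b)$.

Let $\Lambda\ge n$ be a dimensional constant, to be fixed below, and put $\alpha=1+(n-1)/\Lambda$. Minimize
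$$\int\big(|\nabla Y|^2+\Lambda\lambda^2|Y-\alpha\nu|^2\big)$$
over the homogeneous Sobolev space of vector fields. This space embeds in $L^{2^*}$ by Kato's inequality, and the functional is finite at $Y=0$. So a minimizer $Y$ exists.

Radial projection onto $\{|Y|\le\alpha\}$ does not increase the functional, so we may assume $|Y|\le2$. Thus $Y\in L^n$, and $E\in L^2$. The Euler–Lagrange equation is
$$-\Delta Y+\Lambda\lambda^2Y=(\Lambda+n-1)\lambda\xi.$$
It shows that $Y\in C^2$ and
$$\operatorname{div}E=\Lambda\lambda^2Z+O(b),\qquad dE=O(b+\rho),\qquad\nabla Z=E+O(b/\lambda).\tag{6.1}$$

**Estimate for $Z$.** The field $V_i=\lambda^{n-2}|Z|^{q-2}E_{ij}Z_j$ is locally Lipschitz and integrable. By (6.1) and $|Z|\le3$,
$$\begin{aligned}\operatorname{div}V&\ge\lambda^{n-2}|Z|^{q-2}\Big(\Lambda\lambda^2|Z|^2+|E|^2-C\big(b|Z|+b|E|/\lambda+\lambda|Z||E|\big)\Big)\\&\ge(\Lambda-C)\lambda^n|Z|^q-Cb^q,\end{aligned}$$
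with $C$ independent of $\Lambda$. Fix $\Lambda\ge C+1$. Lemma 2.1 gives
$$\int\lambda^n|Z|^q\le C\int b^q.$$
This bounds $\int\lambda^n|Z|^n$. It also shows that $F=b+\rho+\lambda^2|Z|$ satisfies $\int F^q\le C\int(b^q+\rho^q)$.

**Estimate for $E$.** Lemma 2.2 with $f=\zeta^{n-2}|E|^{n-4}$ gives
$$\begin{aligned}\int\zeta^{n-2}|E|^{n-4}|\nabla E|^2\le{}&C\int\zeta^{n-2}\big(|E|^{n-4}F^2+|E|^{n-2}F\big)\\&+CR^{-2}\int\zeta^{n-4}|E|^{n-2}.\end{aligned}\tag{6.2}$$
On $\{E\ne0\}$ put $\theta=\min\big(1,(\lambda/(\eta|E|)-1)_+\big)$. By (4.1),
$$(1-\theta)\lambda\le2\eta|E|,\qquad\frac{\theta b}{\lambda}\le\frac{b}{\eta|E|},\qquad|\nabla\theta|\le C\eta|E|+C_\eta\frac{b+|\nabla E|}{|E|}.$$
For a small dimensional $\eta$, the bounded field $Y_*=Y-\theta\nu$ therefore satisfies
$$|\nabla Y_*-E|\le\tfrac12|E|+C\frac{b+|\nabla E|}{|E|}.$$
The field $\zeta^{n-2}|E|^{n-2}E_{ij}(Y_*)_j$, extended by zero, is Lipschitz. Integrating its divergence gives
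$$\int\zeta^{n-2}|E|^n\le C\int\zeta^{n-2}|E|^{n-2}(b+|\nabla E|)+CR^{-1}\int\zeta^{n-3}|E|^{n-1}.\tag{6.3}$$
The last integrands in (6.2) and (6.3) are both at most $|E|^2+\zeta^{n-2}|E|^n$. For large $R$, these two estimates and Young's inequality give
$$\int\zeta^{n-2}|E|^n\le C\int F^q+CR^{-1}\int|E|^2.$$
Let $R\to\infty$. ∎

## 7. Chern's form and the proof for $n\ge5$

### Truncating the transgression

We use Chern's transgression formula [Che] in its dual form, which requires no orientation. There are dimensional constants $c_k$, with $c_0=1/(n-1)!$, with the following property. For any unit vector field $\nu$ on an open subset of any Riemannian $n$-manifold, set
$$X^i=\sum_{0\le2k\le n-1}c_k\,\delta^{i\,i_2\cdots i_n}_{j\,j_2\cdots j_n}\,\nu^j\prod_{s=1}^kR_{i_{2s}i_{2s+1}}{}^{j_{2s}j_{2s+1}}\prod_{s=2k+2}^n\nabla_{i_s}\nu^{j_s}.$$
Here $\delta$ is the generalized Kronecker delta and $R_{ij}{}^{kl}$ is the curvature tensor. Then $\operatorname{div}X=0$ for odd $n$. For even $n$, $\operatorname{div}X$ is a dimensional multiple of the Pfaffian, a homogeneous polynomial of degree $q$ in $\mathrm{Rm}$.

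Take $\nu=\xi/\lambda$. By (4.1) and antisymmetry in the indices $j$, we may replace each $\nabla_i\nu^j$ by $\lambda\delta_i^j+\lambda^{-1}B_i^j$. Expanding gives
$$X=\sum_{j=0}^{n-1}X_j,\qquad X_j=\lambda^{n-1-2j}p_j(\nu,B,\mathrm{Rm}),$$
where $p_j$ is linear in $\nu$ and is a homogeneous polynomial of degree $j$ in $(B,\mathrm{Rm})$.

A superscript $0$ will denote the part with no curvature factor, that is, the part with $k=0$. Contracting the Kronecker delta gives
$$X_0+X_1^0=\lambda^{n-1}\nu+\lambda^{n-3}(W\nu-B\nu)=J.\tag{7.1}$$

Say that a function has *degree $j$* if it is $\lambda^{n-2j}$ times a universal polynomial in $(\nu,B,\mathrm{Rm})$ that is homogeneous of degree $j$ in $(B,\mathrm{Rm})$. When we compute $\operatorname{div}X_j$:

- derivatives of curvature drop out, by the second Bianchi identity;
- derivatives of $B$ occur only in the combination (4.2);
- derivatives of $\lambda$ and $\nu$ are given by (4.1).

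Hence $\operatorname{div}X_j=Q_j+Q'_{j+1}$, where each subscript is the degree. Put $Q'_0=0$.

These formulas hold for every metric and every $h$. At a given point, the curvature tensor, $dh\ne0$ and $\nabla^2h$ can be prescribed arbitrarily. We may therefore scale $(B,\mathrm{Rm})$ with $\lambda,\nu$ fixed and compare degrees in Chern's formula. This gives
$$Q_j+Q'_j=0\qquad(0\le j<q).\tag{7.2}$$

Let $\ell=\lfloor(n-1)/2\rfloor\ge2$. We define a field $\widetilde X$ and a function $\sigma$ according to the parity of $n$.

**If $n$ is even**, put
$$\widetilde X=X_0+\dots+X_\ell,\qquad\sigma=(b+\rho)^{1/2}.$$
By (7.2), $\operatorname{div}\widetilde X=Q'_q$.

**If $n$ is odd**, then $X_\ell=A\nu$, where the smooth tensor $A$ is a homogeneous polynomial of degree $\ell$ in $(B,\mathrm{Rm})$. As above, $\operatorname{div}A$ is $\lambda$ times a polynomial in $(\nu,B,\mathrm{Rm})$ that is homogeneous of degree $\ell$ in $(B,\mathrm{Rm})$. Moreover $Q_\ell=\langle\operatorname{div}A,\nu\rangle+\langle A,\lambda P\rangle$. With $Y$ from Lemma 6.1, put
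$$\widetilde X=X_0+\dots+X_{\ell-1}+AY,\qquad\sigma=|E|+\lambda|Z|.$$
By (7.2),
$$\operatorname{div}\widetilde X=\operatorname{div}(AY)-Q_\ell=\langle\operatorname{div}A,Z\rangle+\langle A,E\rangle.$$

In both cases,
$$|\operatorname{div}\widetilde X|\le C(b+\rho)^{(n-1)/2}\sigma,\qquad\int\sigma^n\le C(N+\mathcal R).\tag{7.3}$$

Every term of $\operatorname{div}(\widetilde X-\widetilde X^0)$ contains a curvature factor. So $\operatorname{div}\widetilde X^0$ is obtained by setting $\mathrm{Rm}=0$ in the expression for $\operatorname{div}\widetilde X$, and adding the terms that the commutator in (4.2) contributes to $\operatorname{div}\widetilde X^0$. Therefore
$$|\operatorname{div}\widetilde X-\operatorname{div}\widetilde X^0|\le C\rho(b+\rho)^{(n-3)/2}\sigma+C\rho\sum_{j=1}^\ell\lambda^{n-2j}b^{j-1}.\tag{7.4}$$
By (7.1) and $\ell\ge2$, the field $H=\widetilde X^0-J$ satisfies
$$|H|\le C\lambda^{n-1}t^2\qquad\text{on }\{t\le1\}.\tag{7.5}$$

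The fields $\widetilde X$ and $H$ are locally Lipschitz on all of $M$, because each retained $X_j$ has $n-1-2j\ge1$. They are also integrable. For $X_j$, use Hölder's inequality with $b+\rho\in L^q$ and $\lambda\in L^p$, where $p=n(n-1-2j)/(n-2j)\in[q,n]$. For $AY$, use $Y\in L^n$.

### Proof of Proposition 3.3 for $n\ge5$

Take $\varepsilon<t_0/2$ and put $\omega=\min(1,(t/\varepsilon-1)_+)$. This function is locally Lipschitz. It vanishes for $t\le\varepsilon$ and equals $1$ for $t\ge2\varepsilon$. Lemma 2.1, applied to $\widetilde X$ and to $\omega H$, gives
$$-\int\omega\operatorname{div}J=\int(1-\omega)\operatorname{div}\widetilde X+\int\omega\operatorname{div}(\widetilde X-\widetilde X^0)-\int\langle\nabla\omega,H\rangle.\tag{7.6}$$
The left integrand is integrable by (4.5) and (3.3). The estimates below show that the other three are integrable as well.

*First term on the right.* Since $q-\frac32\ge1$, the definition of $\gamma$ gives $\int_{\{t<2\varepsilon\}}b^q\le2\varepsilon N$. By (7.3),
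$$\int(1-\omega)|\operatorname{div}\widetilde X|\le C(\varepsilon N+\mathcal R)^{1-1/n}(N+\mathcal R)^{1/n}\le C\sqrt\varepsilon\,N+C_\varepsilon\mathcal R.$$

*Second term.* Where $\omega>0$ we have $\lambda^2\le b/\varepsilon$. By (7.4), this term is at most
$$C_\varepsilon\int\rho\,(b+\rho+\sigma^2)^{q-1}\le C_\varepsilon\mathcal R^{1/q}(N+\mathcal R)^{1-1/q}\le\sqrt\varepsilon\,N+C_\varepsilon\mathcal R.\tag{7.7}$$

*Third term.* On $\{\varepsilon<t<2\varepsilon\}$ we have $|\nabla\omega|\le2|\nabla\log t|$ and $t^2\le\sqrt{2\varepsilon}\,\gamma(t)$. By (7.5),
$$\int|\nabla\omega||H|\le C\sqrt\varepsilon\int_{\{t<1\}}\gamma\lambda^{n-1}|\nabla\log t|\le C\sqrt\varepsilon\,N.$$

*Left side.* By (4.5) and (3.2),
$$-\omega\operatorname{div}J\ge\omega\lambda^{n-4}b^2-C_\varepsilon\rho\,b^{q-1}.$$
The first term integrates to at least $t_0^2\mu$. The second is covered by (7.7).

Combining these estimates with Proposition 5.1 gives
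$$t_0^2\mu\le C\sqrt\varepsilon\,N+C_\varepsilon\mathcal R\le C\sqrt\varepsilon\,\mu+C_\varepsilon\mathcal R.$$
Here $\mu$ is finite, and $t_0$ and $C$ do not depend on $\varepsilon$. Fix $\varepsilon=\varepsilon(n)$ small. Then $\mu\le C\mathcal R$, and hence
$$\int b^q\le N\le C\mathcal R.$$
This completes the proofs of Proposition 3.3 and Theorem 1. ∎

## 8. Applications

### Proof of Theorem 3 and of Theorem 2(1), (2)

Let $C_1$ be the constant in Theorem 1. Suppose that $S_\infty>0$ and $\|\mathrm{Rm}\|_q\le\delta'S_\infty$, with $\delta'\le1/(2C_1)$. Then
$$S\ge\frac{S_\infty}{2C_1},\qquad\|\mathrm{Rm}\|_q\le2C_1\delta'S.$$
For small $\delta'=\delta'(n)$, the pinching hypothesis of Theorems A and B therefore holds. In the asymptotically flat case, $S_\infty=S(\mathbb R^n)$ depends only on $n$. ∎

### Proof of Theorem 2(3)

Suppose $\Sigma$ is a closed, connected, embedded minimal hypersurface. Since $M$ is diffeomorphic to $\mathbb R^n$, $\Sigma$ bounds a compact domain. Let $\Omega$ be its exterior. Let $v$ be harmonic on $\Omega$, with $v=1$ on $\Sigma$ and $v\to0$ at infinity. Standard barriers and interior estimates give $|\nabla^jv|=O(|x|^{2-n-j+\eta})$ for every $\eta>0$. This justifies the integrations by parts below.

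Put $u=(|\nabla v|^2+\delta^2)^{1/2}$. Bochner's formula and the refined Kato inequality $|\nabla^2v|^2\ge\frac n{n-1}|\nabla|\nabla v||^2$ give
$$\operatorname{div}(u^{n-3}\nabla u)\ge u^{n-4}\Big(\frac{|\nabla u|^2}{n-1}-|\mathrm{Ric}||\nabla v|^2\Big).$$
The normal derivative of $u$ vanishes on $\Sigma$, because $\Sigma$ is a minimal level set of a harmonic function. Integrating and letting $\delta\to0$, we get
$$\int_\Omega|\nabla v|^{n-4}|\nabla|\nabla v||^2\le C\int_\Omega|\mathrm{Ric}||\nabla v|^{n-2}.$$
Integrating the divergence of $(1-v)|\nabla v|^{n-2}\nabla v$ gives
$$\int_\Omega|\nabla v|^n\le(n-2)\int_\Omega|\nabla v|^{n-2}|\nabla|\nabla v||.$$
By Hölder's inequality, these two estimates imply $\|\nabla v\|_n^2\le C\|\mathrm{Ric}\|_q$.

Extend $v$ by $1$ inside $\Sigma$, and let $V=\operatorname{vol}\{v>\frac12\}$. The flux of $v$ through its regular level sets is constant, so half of its energy lies in $\{v>\frac12\}$. Thus
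$$\tfrac14SV^{1-2/n}\le\int|\nabla v|^2\le2\|\nabla v\|_n^2V^{1-2/n}.$$
Hence $S\le C\|\mathrm{Ric}\|_q$. This contradicts part (1) when $\varepsilon(n)$ is small. ∎

### The negative part of Ricci does not suffice

Fix $\alpha\in(0,1)$. Choose a smooth $\varphi:\mathbb R\to[\alpha,1]$ that equals $\alpha$ on $[-1,1]$ and equals $1$ outside $[-2,2]$. For $L\ge1$ consider the metric
$$g_L=dr^2+r^2\varphi(L^{-1}\log r)^2g_{S^{n-1}}$$
on $\mathbb R^n$. It is Euclidean for $|\log r|\ge2L$. Elsewhere the warped product formulas give $\mathrm{Ric}\ge-C_\alpha/(Lr^2)$. Therefore
$$\int|\mathrm{Ric}_-|^{n/2}\le C_\alpha L^{1-n/2}\longrightarrow0\qquad(L\to\infty).$$
A fixed radial test function supported in $\{1<r<2\}$ gives $S\le C\alpha^{2(n-1)/n}$, while $S_\infty=S(\mathbb R^n)$. So in every dimension, Theorem 1 fails with $\mathrm{Ric}_-$ in place of $\mathrm{Rm}$.
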